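\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, thmtools, thm-restate, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\setlist[enumerate]{label={\normalfont(\alph*)}}

\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Multiples of the Frobenius series of the Ree curve]{On the order sequences of the multiples of the Frobenius linear series of the Ree curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cD$ be the linear series that embeds the Ree curve over $\F_q$, $q=3q_0^2$, in $\mathbb P^{13}$. For every $n\ge1$ we determine the orders of $n\cD$ below $q_0q^2$. For $n<q_0$ these are all the orders, $n\cD$ is complete, and its Weierstrass points are the $\F_q$-rational points. We also find all but at most $3q^2$ of the Weierstrass gaps at every non-rational point.
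\end{abstract}

\maketitle

\section{Introduction}

A curve over $\F_q$ with a rational point $P_0$ carries a distinguished complete linear series, the \emph{Frobenius linear series} $|mP_0|$. Here $m$ is the absolute value at $1$ of the minimal polynomial of Frobenius on the Jacobian. The orders of this series, in the sense of St\"ohr and Voloch \cite{SV}, govern much of the geometry of curves with many points; see for instance \cite{FT}.

For the Hermitian, Suzuki and Ree curves the canonical class is a multiple of $mP_0$, so the multiples of the Frobenius series lead up to the Weierstrass gap sequences. The gaps are known at every point of the Hermitian and Suzuki curves \cite{GV}, \cite{BMZ}. The Ree curve is singled out as the difficult case in \cite{BLM}.

Let $s\ge1$, $q_0=3^s$ and $q=3q_0^2$. The Ree curve $X$ is the smooth projective model of
\begin{equation}\label{ree}
 y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{q_0}(y^q-y).
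\end{equation}
Its genus is $g=\frac32q_0(q-1)(q+q_0+1)$. Its Frobenius series is $\cD_X=|mP_\infty|$, where $P_\infty$ is the pole of $x$ and $m=q^2+3qq_0+2q+3q_0+1$.

Eid and Duursma \cite{ED} showed that fourteen functions of Pedersen \cite{Ped} span a very ample subseries $\cD\subset\cD_X$; see also Kane \cite{Kane}. Skabelund \cite{Sk} proved that the orders of $\cD$ are
\begin{equation}\label{sk}
 0,\,1,\,q_0,\,2q_0,\,3q_0,\,q,\,q+q_0,\,2q,\,qq_0,\,qq_0+q_0,\,qq_0+q,\,2qq_0,\,3qq_0,\,q^2
\end{equation}
and that its Weierstrass points are the rational points. He left open whether $\cD=\cD_X$ for $s\ge2$. The series $\cD_X$ was studied further by Tafazolian and Torres \cite{TT}, and by Tafazolian \cite{Taf}, who proved that $X$ is characterized by its genus and number of rational points.

We treat all the multiples of $\cD$. Let $n\cD$ be the series cut out on $X\subset\mathbb P^{13}$ by hypersurfaces of degree $n$. Its orders are described by a recursion on digits in base $3$. For $r$ a power of $3$ and integers $0\le i,k,\lambda<r$, define $\mu_r(i,k,\lambda)$ by $\mu_1=0$ and
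\begin{equation}\label{mu}
 \mu_{3r}(i,k,\lambda)=\operatorname{median}\bigl(i,\;k,\;(i_1+k_1+\lambda_1-2)r+\mu_r(i_0,k_0,\lambda_0)\bigr),
\end{equation}
where $i=i_1r+i_0$ with $0\le i_0<r$, and likewise for $k$ and $\lambda$. Put $\mu=\mu_{q_0}$, and for $0\le j,\nu<q_0$ put
\[
 \kappa(j,\nu)=\mu\bigl(\lfloor j/2\rfloor,\lfloor (j+q_0)/2\rfloor,\nu\bigr).
\]
Every integer $N\ge0$ has a unique expansion
\begin{equation}\label{digits}
 N=i+(3l+l')q_0+jq+(3k+k')qq_0+hq^2
\end{equation}
with $0\le i,l,j,k<q_0$, $0\le l',k'\le2$ and $h\ge0$. Given $0\le\lambda<q_0$, write $\theta_j=j-\kappa(j,\mu(i,k,\lambda))$ and define
\begin{equation}\label{Delta}
 \Delta_\lambda(N)=i+l+k+h+
 \begin{cases}
  \theta_j+(l'+k')/2&\text{if $l'+k'$ is even,}\\
  1+\min(\theta_{j-1},\theta_j)&\text{if $l'+k'=1$,}\\
  1+\max(\theta_j,\theta_{j+1})&\text{if $l'+k'=3$.}
 \end{cases}
\end{equation}
The undefined terms $\theta_{-1}$ and $\theta_{q_0}$ are to be omitted.

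\begin{restatable}{theorem}{mainthm}\label{main}
Let $P\notin X(\F_q)$ be a point of $X$, and let $n\ge1$.
\begin{enumerate}
\item An integer $0\le N<q_0q^2$ is an order of $n\cD$ at $P$ if and only if $\Delta_{\min(l,h)}(N)\le n$.
\item If $n<q_0$, then $n\cD$ is the complete series $|nmP_\infty|$. Its orders at $P$ are exactly the integers $N\ge0$ with $\Delta_0(N)\le n$, and their number is
\[
 \tfrac1{120}(n+1)(n+2)(2n+3)(3n+4)(3n+5).
\]
\end{enumerate}
\end{restatable}

For $n=1$ we recover \eqref{sk}, and we find that $\cD=\cD_X$ for every $s$. Thus \eqref{sk} is the whole order sequence of the Frobenius series. The range in (b) cannot be enlarged: the description of the orders fails for $n=q_0$, and for $s\ge2$ completeness fails for $n=q_0+1$. For the complete series of any degree we prove the following.

\begin{theorem}\label{alln}
Let $P\notin X(\F_q)$, $n\ge1$ and $N\ge0$.
\begin{enumerate}
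\item If $\Delta_l(N)<n$, or if $\Delta_l(N)=n$ and $h\ge l$, then $N$ is an order of $|nmP_\infty|$ at $P$.
\item If $N$ is an order of $|nmP_\infty|$ at $P$, then $\Delta_l(N)\le n+\lfloor (n-1)/(q_0-1)\rfloor$. If moreover $h\le l$, then $\Delta_l(N)\le n$.
\end{enumerate}
\end{theorem}

In the last section we deduce that for $n<q_0$ the Weierstrass points of $n\cD$ are the rational points. We also determine the Weierstrass semigroup at a non-rational point exactly up to $q_0q^2$. Beyond that bound, at most three integers in each residue class modulo $q^2$ remain undecided. The full canonical order sequence is not determined here.

The proof constructs functions of prescribed order in every degree, and the residue theorem turns the constructions in high degree into upper bounds in low degree. Producing gaps from products of sections of the Frobenius series is the method of \cite{BMZ} and \cite{BLM}. On the Ree curve products do not suffice, and we must control their cancellations. These are governed by the powers of a quadric in a truncated polynomial ring. That such questions are answered by recursions on $p$-adic digits is known from Hilbert--Kunz theory \cite{HM}, \cite{GM}; see also \cite{Ach}. We prove directly the version that we need.

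\section{Background}

We work over $K=\overline{\F}_q$. The \emph{orders} of a linear series at a point $P$ are the multiplicities at $P$ of its divisors. Outside a finite set, the set of \emph{Weierstrass points} of the series, they do not depend on $P$ \cite{SV}. The gaps at $P$ are the canonical orders increased by $1$. The function $x$ is unramified away from $P_\infty$, so
\begin{equation}\label{can}
 \Div(dx)=(2g-2)P_\infty=(3q_0-2)mP_\infty .
\end{equation}

The series $\cD$ belongs to the $14$-dimensional space $V_\cD\subset L(mP_\infty)$ with basis $1,x,y,z,w_1,\dots,w_{10}$, where
\begin{align*}
 w_1&=x^{3q_0+1}-y^{3q_0},& w_2&=xy^{3q_0}-z^{3q_0},& w_3&=xz^{3q_0}-w_1^{3q_0},\\
 w_4&=xw_2^{q_0}-yw_1^{q_0},& w_0&=xw_3^{q_0}-zw_1^{q_0},& w_5&=yw_3^{q_0}-zw_2^{q_0},\\
 w_6&=(w_0-w_2)^{3q_0}+xw_4^{3q_0},& w_7&=w_2+w_0,& w_8&=w_5^{3q_0}+xw_7^{3q_0},\\
 w_9&=w_4w_2^{q_0}-yw_6^{q_0},& w_{10}&=zw_6^{q_0}-w_4w_3^{q_0}.
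\end{align*}
See \cite{Ped}, \cite{ED}. Some sources misprint a subscript in $w_5$; we follow \cite[\S2.2]{Tim}.

We next recall Tits's split Cayley hexagon \cite[\S2.4]{VM}. Give $K^7$ the basis $\varepsilon_0,\dots,\varepsilon_6$ and the form $B(\mathbf v,\mathbf v')=\sum_{i=0}^6v_iv'_{6-i}$. The points of the hexagon are the isotropic points. Its lines are the totally isotropic lines whose Pl\"ucker coordinates satisfy
\begin{equation}\label{hex}
 p_{03}=p_{21},\quad p_{04}=p_{31},\quad p_{05}=p_{23},\quad p_{16}=p_{43},\quad p_{26}=p_{35},\quad p_{36}=p_{45}.
\end{equation}
They form an irreducible variety $Y$. The incidence graph has girth $12$ and diameter $6$, so a path of length $7$ without backtracking lies on a $12$-cycle. The group $G_2(K)$ preserves $B$ and $Y$, and it is transitive on the oriented $12$-cycles with a marked line \cite[Ch.~4]{VM}. It can therefore move any such path that starts with a line to
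\begin{equation}\label{path}
 \varepsilon_0\varepsilon_1,\quad \varepsilon_0,\quad \varepsilon_0\varepsilon_2,\quad \varepsilon_2,\quad \varepsilon_2\varepsilon_5,\quad \varepsilon_5,\quad \varepsilon_5\varepsilon_6,\quad \varepsilon_6 .
\end{equation}

The lines of $Y$ with $p_{01}\ne0$ form an affine space with coordinates $a,b,c,d,t$. They are the lines $\ell=\be\wedge\be'$ with
\[
 \be=(1,0,b,c,d,\alpha,\gamma),\qquad \be'=(0,1,a,b,c,\delta,\beta),
\]
where
\[
 \rho=bc-ad,\quad \alpha=t-\rho,\quad \beta=-t-\rho,\quad \gamma=c^2-bd,\quad \delta=b^2-ac .
\]
Their Pl\"ucker coordinates span the space of polynomials $\cV=\cC\oplus\cS$, where
\[
 \cC=\operatorname{span}(1,a,u,t,w,d,\phi),\qquad \cS=\operatorname{span}(b,c,\gamma,\zeta,\xi,\delta,\rho),
\]
and
\begin{align*}
 u&=p_{25}=b^3-at-a^2d,& \xi&=p_{53}=bt+b^2c+ac^2+abd,\\
 w&=p_{64}=c^3+dt-ad^2,& \zeta&=p_{63}=ct-bc^2-acd-b^2d,\\
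 \phi&=p_{65}=t^2-aw-du.
\end{align*}

Let $\langle\,,\rangle$ be the form induced by $B$ on $\bigwedge^2K^7$, and put
\[
 \pi(\ell)=(p_{01},p_{20},p_{14},p_{51}+p_{60},p_{52},p_{46},p_{65})=(1,-a,-d,-t,-u,-w,\phi).
\]
Then
\begin{equation}\label{pair}
 \langle\ell,\ell'\rangle=B(\pi(\ell),\pi(\ell'))\qquad\text{for }\ell,\ell'\in Y.
\end{equation}
Indeed, in $\langle\ell,\ell'\rangle=\sum_{i<j}p_{ij}p'_{6-i,6-j}$ the terms involving the coordinates in \eqref{hex} cancel in pairs, and the three terms with $i+j=6$ add up to $tt'$. In particular $\cC$ corresponds to the span of the linear forms $\langle\ell',\cdot\rangle$ on $Y$, which is stable under $G_2(K)$.

\begin{lemma}\label{module}
For $n\ge1$ we have $\cV^n=\cC^n+\cC^{n-1}\cS+\cC^{n-2}\gamma\delta$, where $\cC^{-1}=0$.
\end{lemma}

\begin{proof}
Modulo $\cC\cV$, the Pl\"ucker relations with indices $0123$, $0124$, $0126$, $0136$ and $0156$ read
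\[
 b^2\equiv0,\qquad bc\equiv0,\qquad b\rho\equiv0,\qquad b\gamma+c\rho\equiv0,\qquad \gamma\delta\equiv\rho^2 .
\]
Up to sign, $b,c,\gamma,\zeta,\xi,\delta$ are the $p_{3i}$ for $i=0,1,4,6,5,2$. The stabilizer of the cycle through these six points $\varepsilon_i$ permutes them dihedrally up to scalars, and it scales $\rho$ modulo $\cC$. So a product of two basis elements of $\cS$ vanishes modulo $\cC\cV$ unless it is one of $b\zeta$, $c\xi$, $\gamma\delta$, $\rho^2$, and these four are proportional. Hence $\cV^2=\cC\cV+K\gamma\delta$. Multiplying $b\zeta$ or $c\xi$ by a basis element of $\cS$ always produces a vanishing pair, so $\cV^3=\cC\cV^2$.
\end{proof}

\section{Local Coordinates on the Ree Curve}

The description of $V_\cD$ by Pl\"ucker coordinates goes back to \cite{ED} and \cite{Kane}. We need it in the following form. A superscript $(r)$ means that each coordinate is raised to the power $r$.

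\begin{lemma}\label{embed}
Substitute $(a,b,c,d,t)=(x,y,z,w_1,w_2)$, and put $\ell=\be\wedge\be'$ and $\bff=\pi(\ell)^{(q_0)}$. Then the coordinates of $\ell$ span $V_\cD$, and the point $\bff$ lies on both lines $\ell$ and $\ell^{(q)}$.
\end{lemma}

\begin{proof}
Put $A=a^{q_0}$. By \eqref{ree} and the definitions of $w_1$ and $w_2$,
\[
 b^{3q_0}=aA^3-d,\quad c^{3q_0}=a^2A^3-ad-t,\quad d^{q_0}=aA-b,\quad t^{q_0}=bA-c .
\]
Substituting these gives $u^{q_0}=cA-d$, $w^{q_0}=\delta A-\alpha$, $ac^{3q_0}-d^{3q_0}=u$, and
\[
 \delta^{3q_0}=(t-ad)A^3+d^2,\qquad \alpha^{3q_0}=a(t-ad)A^3-c^3-dt-ad^2,
\]
whence $a\delta^{3q_0}-\alpha^{3q_0}=w$. Thus the identities
\[
 \pi(\ell)^{(q_0)}=\be-A\be',\qquad \pi(\ell)=\be^{(3q_0)}-a\,\be'^{(3q_0)}
\]
hold in the first six coordinates. They hold in the seventh because all these vectors are isotropic. The first identity and the $q_0$th power of the second give the two incidences. The definitions of the $w_i$ now read $w_0=\rho$ and
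\[
 (w_3,\dots,w_{10})=(u,\delta,\gamma,w,-\beta,\phi,\xi,-\zeta).\qedhere
\]
\end{proof}

From now on fix $P\notin X(\F_q)$, with valuation $v$ and local ring $\cO$. For $i\in\mathbb Z$ let $P_i=\operatorname{Fr}_q^i(P)$ and $\sigma_i=\langle\ell(P_i),\ell\rangle\in V_\cD$. By \eqref{pair},
\begin{equation}\label{sigma}
 B(\bff(P_i),\bff)=\sigma_i^{q_0}.
\end{equation}
Since $x(P)\notin\F_q$, Lemma \ref{embed} shows that $\ell(P),\bff(P),\ell(P_1),\bff(P_1),\dots$ is a path without backtracking. We change coordinates by an element of $G_2(K)$ so that its first eight terms become \eqref{path}.

Henceforth $a,b,c,d,t$ denote the affine coordinates of $\ell$ \emph{in this new frame}. They are rational functions on $X$ that vanish at $P$, and through them we evaluate polynomials on $X$. Write $\doteq$ for equality up to a nonzero constant factor. From \eqref{path} we get
\[
 \ell\doteq\sigma_3\,\be\wedge\be',\qquad d\doteq\sigma_2/\sigma_3,\qquad w\doteq\sigma_1/\sigma_3,\qquad \phi\doteq\sigma_0/\sigma_3 ,
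\]
and $\sigma_3(P)\ne0$. So $\cV$ restricts to $\sigma_3^{-1}V_\cD$, and the orders of $n\cD$ at $P$ are the finite values of $v$ on $\cV^n$.

\begin{lemma}\label{local}
\begin{enumerate}
\item For $f\in\cC$, the function $f^{q_0}$ is congruent modulo $d^{q_0}\cO$ to a linear combination of $1,b,\alpha,c,\gamma,d$.
\item The valuations at $P$ are as follows.
\[
\begin{array}{c|cccccccc}
 f&a&b&u&t&\phi&c&w&d\\ \hline
 v(f)&1&q_0&3q_0&q&2q&qq_0&3qq_0&q^2
\end{array}
\]
\item $\Div\sigma_i=q^2P_{i-2}+3qq_0P_{i-1}+2qP_i+3q_0P_{i+1}+P_{i+2}-mP_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\bff$ lies on $\ell$. So \eqref{sigma} for $i=3,2,1,0$ gives
\begin{equation}\label{tau}
 \bff\doteq\sigma_3^{q_0}(\be+\tau\be'),\qquad \tau\doteq d^{q_0},\qquad d+\tau c\doteq w^{q_0},\qquad \gamma+\tau\beta\doteq\phi^{q_0}.
\end{equation}
Because $\cC$ is stable under $G_2(K)$, the coordinates of $\be+\tau\be'$ span the space of $q_0$th powers of elements of $\cC$. This proves (a).

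Next, $v(d)\ge q^2$, by the argument used for the largest order in \cite[\S4]{Sk}. Namely, $\sigma_2(P)=0$ for every non-rational $P$, so in the original frame $\langle\ell^{(q^2)},\ell\rangle=0$ on $X$. Hence $\sigma_2=\langle(\ell(P)-\ell)^{(q^2)},\ell\rangle$ vanishes to order at least $q^2$. Also $d\neq0$, since $\dim V_\cD=14$.

By \eqref{tau} and the formulas for $w$, $\gamma$ and $\phi$, we find in turn
\[
 v(d)=q_0v(w),\qquad v(w)=3v(c),\qquad 2v(c)=q_0v(\phi),\qquad v(\phi)=2v(t).
\]
Put $e=v(t)$. Then $\alpha,c,\gamma,d$ have valuations $e,q_0e,2q_0e,qe$, and $e\ge q$. As $x-x(P)$ is a local parameter, one of $a,b,c,d,t$ has valuation $1$. It is not $b$, because $b+\tau a$ is a $q_0$th power. So $v(a)=1$. Now (a) for $f=a$ forces $v(b)=q_0$, and therefore $v(u)=3q_0$. Then (a) for $f=u$ forces $e=q$. This proves (b).

The linear form defining $\sigma_{-1}$ vanishes at $\ell(P)$ and $\ell(P_1)$. So the coefficients of $1$ and $a$ in $\sigma_{-1}/\sigma_3\in\cC$ are zero, and $v(\sigma_{-1})\ge3q_0$. Also $v(\sigma_{-2})\ge1$, and (b) gives $v(\sigma_0)$, $v(\sigma_1)$, $v(\sigma_2)$. Apply this at the points $P_{i-2},\dots,P_{i+2}$, which are distinct because the girth is $12$. The zeros of $\sigma_i$ found in this way have total multiplicity at least $m$, which proves (c).
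\end{proof}

Part (c) is an explicit form of the fundamental linear equivalence for $\cD_X$. Put $H=\Div\sigma_3+mP_\infty$. For $n\in\mathbb Z$, let $S_n$ be the set of values $v(f)$ of the nonzero functions $f$ such that $\Div f+nH$ is effective away from $P$. The nonnegative elements of $S_n$ are the orders of $|nmP_\infty|$ at $P$. Clearly $S_n\subset S_{n+1}$, $S_n+S_{n'}\subset S_{n+n'}$ and $q^2\in S_1$.

\begin{lemma}\label{S}
We have $-1\notin S_{3q_0-2}$, and $-hq^2\in S_{1-h}$ for $0\le h\le q_0$.
\end{lemma}

\begin{proof}
By \eqref{can}, the divisor $(3q_0-2)H$ is canonical. By the residue theorem, no differential has a simple pole as its only pole. This gives the first claim.

Put $E=3qq_0P_1+2qP_2+3q_0P_3+P_4$. By Lemma \ref{local}(c), $\Div d=q^2P+E-H$ and
\[
 H-q_0E=qq_0P_2+qP_3+2q_0P_4+P_5\ge0 .
\]
Thus $\Div(d^{-h})+(1-h)H=-hq^2P+H-hE$ is effective away from $P$.
\end{proof}

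\section{Computation of Orders}

We now prove the main theorem.

\mainthm*

We use two elementary lemmas, whose proofs are given in the next section. For $0\le\lambda<q_0$ put $\lambda^*=q_0-1-\lambda$. For $0\le N<q_0q^2$ put $N^\vee=q_0q^2-1-N$. The digits of $N^\vee$ in \eqref{digits} are $i^*,l^*,j^*,k^*,h^*,2-l',2-k'$.

\begin{lemma}\label{numbers}
\begin{enumerate}
\item $\Delta_\lambda(N)$ is at least $h$, and it is nonincreasing in $\lambda$.
\item If $N<q_0q^2$, then $\Delta_\lambda(N)+\Delta_{\lambda^*}(N^\vee)=4q_0-2$.
\item If $\lambda\le l+h$ and $\Delta_\lambda(N)<q_0$, then $\Delta_\lambda(N)=\Delta_0(N)$.
\end{enumerate}
\end{lemma}

The polynomials $a,u,t,w,d$ are algebraically independent. Let $R$ be the ring they generate, and let $\deg$ denote total degree in these five variables. Call a monomial $M=a^iu^lt^jw^kd^h$ \emph{reduced} if all its exponents are less than $q_0$, and in that case put
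\[
 \kappa(M)=\kappa\bigl(j,\mu(i,k,\min(l,h))\bigr),\qquad n(M)=\deg M-\kappa(M).
\]
For $G\in R$, let $\overline G$ be obtained by deleting the monomials that are not reduced. Put $c_n=\dim\overline{\cC^n}$, with $c_n=0$ for $n<0$.

\begin{lemma}\label{monomials}
\begin{enumerate}
\item For each reduced $M$ there is an $f_M\in\overline{\cC^{n(M)}}$ such that all monomials of $f_M-M$ have valuation greater than $v(M)+qq_0$.
\item $c_n$ is the number of reduced monomials $M$ with $n(M)\le n$.
\item If $0\le n<q_0$, then $c_n=\binom{n+5}5+\binom{n+4}5$.
\end{enumerate}
\end{lemma}

Give $a,b,c,d$ \emph{weight} $1$ and $t$ weight $2$. Our basis of $\cV$ is homogeneous for this grading. The next lemma says that deleting monomials can be carried out on the curve without raising the degree.

\begin{lemma}\label{reduce}
Let $G\in\cC^n$ be homogeneous for the weight. On $X$, the function $G-\overline G$ is congruent modulo $d^{q_0}\cO$ to an element of $\cV^n$ whose terms have smaller weight than $G$.
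\end{lemma}

\begin{proof}
We may assume that $G=\phi^eM$, where $M$ is a monomial and $e+\deg M\le n$. By Lemma \ref{local}(a), the $q_0$th power of any of $a,u,t,w,d,\phi$ may be replaced by an element of $\cV$ of weight at most $2<q_0$. If $e\ge q_0$, then $\overline G=0$, and we replace $\phi^{q_0}$. If $e<q_0$, write $G-\overline G=\sum f^{q_0}G_f$, summed over $f\in\{a,u,t,w,d\}$. Here $\deg G_f=2e+\deg M-q_0\le n-1$, and we replace each $f^{q_0}$.
\end{proof}

\begin{lemma}\label{exist}
Let $0\le N<q_0q^2$ and $n=\Delta_{\min(l,h)}(N)$. Then some element of $\cV^n$ has valuation $N$.
\end{lemma}

\begin{proof}
Put $A_e=\cV^e+d^{q_0}\cO$, so that $A_eA_{e'}\subset A_{e+e'}$. Since $N<v(d^{q_0})$, it suffices to find an element of $A_n$ of valuation $N$. Let $M=a^iu^lt^jw^kd^h$. Then
\[
 N=v(b^{l'}c^{k'}M),\qquad n(M)=i+l+k+h+\theta_j,
\]
and $f_M\in A_{n(M)}$ by Lemma \ref{reduce}.

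If $l'+k'$ is even, multiply $f_M$ by one of $1,\delta,\rho,\gamma,\gamma\delta$. These have the same valuations as $1,b^2,bc,c^2,b^2c^2$.

If $(l',k')=(1,0)$, then $bf_M$ has valuation $N$, and so does $\xi f_{M/t}$ when $j>0$. One of them lies in $A_n$. For $(0,1)$ use $c$ and $\zeta$ in the same way.

Suppose $(l',k')=(2,1)$. Write $f\approx f'$ if $v(f/f'-1)\ge qq_0$. In
\[
 \xi f_M=btf_M+(b^2c+ac^2+abd)f_M\in A_n,
\]
the second summand has valuation $N$. The first satisfies $btf_M\approx btM$, and $v(btM)+qq_0>N$. So it is enough to find $f\in A_n$ with $f\approx btM$ and subtract it. If $j<q_0-1$, take $f=bf_{tM}$. If $j=q_0-1$, put $M_0=M/t^j$. By Lemma \ref{local} we have $t^{q_0}\approx Cc$ for a constant $C\ne0$. Since $\rho\approx bc$, we may take $f=C\rho f_{M_0}$, which lies in $A_n$ because $\theta_0\le0\le\theta_{q_0-1}$.

The case $(1,2)$ is the same, starting from $\zeta f_M=ctf_M-(bc^2+acd+b^2d)f_M$. Here we subtract $cf_{tM}$ or $C\gamma f_{M_0}$, using $\gamma\approx c^2$.
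\end{proof}

\begin{lemma}\label{bound}
If $0\le N<q_0q^2$ and $N\in S_n$, then $\Delta_{\max(l,h)}(N)\le n$.
\end{lemma}

\begin{proof}
Suppose not. As $\min(l^*,h^*)=\max(l,h)^*$, Lemmas \ref{numbers}(b) and \ref{exist} give $N^\vee\in S_{4q_0-3-n}$. By Lemma \ref{S}, $-q_0q^2\in S_{1-q_0}$. Then $-1=N+N^\vee-q_0q^2$ lies in $S_{3q_0-2}$, contrary to Lemma \ref{S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The number of orders of $n\cD$ below $q_0q^2$ is the dimension of the image of $\cV^n$ in $\cO/d^{q_0}\cO$. By Lemmas \ref{module} and \ref{reduce} and induction on the weight, this is also the image of
\[
 \overline{\cC^n}+\overline{\cC^{n-1}}\,\cS+\overline{\cC^{n-2}}\,\gamma\delta .
\]
So there are at most $c_n+7c_{n-1}+c_{n-2}$ such orders.

Now count the integers $N<q_0q^2$ with $\Delta_{\min(l,h)}(N)\le n$, all of which are orders by Lemma \ref{exist}. By Lemma \ref{monomials}(b), those with $l'+k'$ even number $c_n+3c_{n-1}+c_{n-2}$. As $j$ varies, the values $\min(\theta_{j-1},\theta_j)$ and $\max(\theta_j,\theta_{j+1})$ together list each $\theta_j$ twice. So those with $l'+k'$ odd number $4c_{n-1}$. The total equals the upper bound.

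(b) Let $n<q_0$, and let $N$ be an order of $|nmP_\infty|$ at $P$. Then $N\le(q_0-1)m<q_0q^2$. Lemmas \ref{bound} and \ref{numbers}(c) give $\Delta_0(N)\le n$. Conversely, if $\Delta_0(N)\le n$, then $h<q_0$ and $\Delta_{\min(l,h)}(N)\le n$ by Lemma \ref{numbers}(a), so $N$ is an order of $n\cD$. Hence $n\cD\subset|nmP_\infty|$ have the same orders, and they coincide. By Lemma \ref{monomials}(c), the number of orders is
\[
 \tbinom{n+5}5+8\tbinom{n+4}5+8\tbinom{n+3}5+\tbinom{n+2}5,
\]
which is the stated polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
Let $N'=N+(l-h)q^2$, so that the digits $h$ and $l$ of $N'$ agree. By Lemmas \ref{exist} and \ref{bound},
\begin{equation}\label{exact}
 N'\in S_e\quad\Longleftrightarrow\quad e\ge\Delta_l(N)+l-h .
\end{equation}
If $h\ge l$, then $(h-l)q^2\in S_{h-l}$, so $N\in S_{\Delta_l(N)}$. If $h<l$, then $(h-l)q^2\in S_{h-l+1}$ by Lemma \ref{S}, so $N\in S_{\Delta_l(N)+1}$. This proves (a).

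Suppose $N\in S_n$. If $h\le l$, then $N'\in S_{n+l-h}$, and \eqref{exact} gives $\Delta_l(N)\le n$. We prove the remaining bound by induction on $n$. For $n<q_0$ it follows from Theorem \ref{main}(b), so let $n\ge q_0$. If $l<h<q_0$, then $N'\in S_{n+l-h+1}$ by Lemma \ref{S}, so $\Delta_l(N)\le n+1$. If $h\ge q_0$, then $N-q_0q^2\in S_{n-q_0+1}$, and by induction
\[
 \Delta_l(N)-q_0\le n-q_0+1+\Bigl\lfloor\frac{n-q_0}{q_0-1}\Bigr\rfloor=n-q_0+\Bigl\lfloor\frac{n-1}{q_0-1}\Bigr\rfloor .\qedhere
\]
\end{proof}

\begin{remark*}
The orders of $n\cD$ need not be sums of $n$ orders of $\cD$. For $q=27$ we have $\Delta_0(271)=2$, but $271$ is not a sum of two numbers in \eqref{sk}.

For $n=q_0$, the function $b+\tau a$ in \eqref{tau} is the $q_0$th power of an element of $\cC$, so $\tau a\in\cV^{q_0}$. Its valuation $N=q_0q^2+1$ has $\Delta_0(N)=q_0+1$. Thus the description in Theorem \ref{main}(b) fails for $n=q_0$, and the bound in Theorem \ref{alln}(b) is attained.

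Finally, let $s\ge2$ and $N=2(q^2+q)/3$, whose nonzero digits are $k=l=2q_0/3$. Then $\Delta_l(N)=q_0$ and $\Delta_0(N)=4q_0/3>q_0+1$. So $N$ is an order of $|(q_0+1)mP_\infty|$ but not of $(q_0+1)\cD$, and the latter series is incomplete.
\end{remark*}

\section{Verification of the Two Elementary Lemmas}

We first record some properties of \eqref{mu}. The value $\mu(i,k,\lambda)$ is symmetric in $i$ and $k$ and lies between them. By induction it is nondecreasing in $\lambda$ and satisfies the first of the identities
\begin{equation}\label{sym}
 \mu(i^*,k^*,\lambda^*)=\mu(i,k,\lambda)^*,\qquad \kappa(j^*,\nu^*)=\kappa(j,\nu)^* .
\end{equation}
The second follows from the first, since $\lfloor j^*/2\rfloor=\lfloor(j+q_0)/2\rfloor^*$.

We also have $\mu_r(i,k,\lambda)\le\min(i,k)+\lambda$. Indeed, if this holds for $\mu_r$, then the third entry of the median in \eqref{mu} is at most
\[
 i+k+\lambda-2r-\max(i_0,k_0)\le\min(i,k)+\lambda .
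\]
In particular $\mu(i,k,0)=\min(i,k)$. The same computation shows that
\begin{equation}\label{jump}
 \mu_{3r}(i,k,\lambda)>\min(i,k)\ \Longrightarrow\ \mu_{3r}(i,k,\lambda)\le i+k+\lambda-2r-\max(i_0,k_0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{numbers}]
Put $\nu=\mu(i,k,\lambda)$. Then $\kappa(j,\nu)\le j+\nu\le j+i+k$, so $\Delta_\lambda(N)\ge h$. Monotonicity of $\mu$ gives the rest of (a).

By \eqref{sym}, passing from $(N,\lambda)$ to $(N^\vee,\lambda^*)$ reverses the sequence $(\theta_j)$ and changes its sign. This gives (b).

For (c) it suffices, by \eqref{Delta}, to show that for every $j$
\[
 \kappa(j,\nu)>\kappa(j,\min(i,k))\ \Longrightarrow\ i+k+\lambda+j-\kappa(j,\nu)\ge q_0 .
\]
Write $q_0=3r$. The hypothesis implies $\nu>\min(i,k)$ and $\kappa(j,\nu)>\lfloor j/2\rfloor$. By \eqref{jump}, $\nu\le i+k+\lambda-2r$. The numbers $\lfloor j/2\rfloor$ and $\lfloor(j+q_0)/2\rfloor$ have sum $j+(3r-1)/2$, and their difference is $(r\pm1)/2$ modulo $r$. So one of their residues modulo $r$ is at least $(r-1)/2$. A second use of \eqref{jump} gives
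\[
 \kappa(j,\nu)\le j+\nu-r\le i+k+\lambda+j-q_0 .\qedhere
\]
\end{proof}

The function $\mu$ enters through polynomials with a gap in their exponents.

\begin{lemma}\label{gap}
Let $r$ be a power of $3$, $0\le i\le k<r$ and $0\le\lambda<r$. There is a polynomial $p\in\F_3[T]$ with $p(0)=1$ that is divisible by $(1-T)^{\mu_r(i,k,\lambda)}$ and has all its exponents in $[0,i]\cup[r-\lambda,k]$.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial, and we pass from $r$ to $3r$. Put $L=3r-1-\lambda=L_1r+L_0$, where $L_1=2-\lambda_1$ and $L_0=r-1-\lambda_0$. The allowed exponents are $[0,i]\cup(L,k]$. Put $\nu=\mu_{3r}(i,k,\lambda)$. If $L\le i$ or $\nu=i$, take $p=(1-T)^\nu$.

Otherwise put $e=i_1+k_1-L_1$. Then
\[
 i<\nu\le er+\mu_r(i_0,k_0,\lambda_0),
\]
so $e\ge i_1$, and hence $i_1\le L_1\le k_1$. Split the polynomial given by induction for $(i_0,k_0,\lambda_0)$ as $p'+p''$. Here $p'$ collects the exponents in $[0,\min(i_0,k_0)]$, and the exponents of $p''$ lie in $(L_0,\max(i_0,k_0)]$.

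For each $\Sigma\subset\{0,1,2\}$ with $e+1$ elements there is a polynomial $g_\Sigma$ whose set of exponents is exactly $\Sigma$, such that $g_\Sigma\equiv(1-T)^e\bmod(1-T)^{e+1}$. For $e=0,1,2$ these are $T^j$, $(T^j-T^{j'})/(j'-j)$ and $(1-T)^2$. Let
\[
 \Sigma'=[0,i_1]\cup(L_1,k_1],\qquad
 \Sigma''=\begin{cases}[0,i_1)\cup[L_1,k_1]&\text{if }i_0\le k_0,\\ [0,i_1]\cup[L_1,k_1)&\text{if }i_0>k_0.\end{cases}
\]
Both sets have $e+1$ elements, except possibly $\Sigma''$ when $i_0>k_0$ and $L_1=i_1$. In that case $L>i$ gives $L_0>i_0$, so $p''=0$ and $\Sigma''$ is not needed. Put
\[
 p=g_{\Sigma'}(T^r)\,p'+g_{\Sigma''}(T^r)\,p''.
\]
Its exponents lie in $[0,i]\cup(L,k]$, and $p(0)=g_{\Sigma'}(0)\ne0$. Moreover
\[
 p\equiv(1-T)^{er}(p'+p'')\mod(1-T)^{(e+1)r},
\]
so $(1-T)^\nu$ divides $p$. Rescaling $p$ completes the proof.
\end{proof}

Since $T^{q_0}\equiv1\bmod(1-T)^{q_0}$, for $r=q_0$ we may subtract $q_0$ from each exponent greater than $i$. For any $0\le i,k,\lambda<q_0$ this gives a Laurent polynomial $p_{i,k,\lambda}$ with constant term $1$, divisible by $(1-T)^{\mu(i,k,\lambda)}$, and with exponents in
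\begin{equation}\label{exponents}
 [-\lambda,\ \max(i,k)-q_0]\ \cup\ [0,\ \min(i,k)].
\end{equation}

\begin{proof}[Proof of Lemma \ref{monomials}]
(a) Put $\omega=aw+du$, so that $\phi=t^2-\omega$. Let $\lambda=\min(l,h)$ and $\nu=\mu(i,k,\lambda)$, and set
\[
 G_1=a^iu^lw^kd^h\;p_{i,k,\lambda}\Bigl(-\frac{du}{aw}\Bigr),\qquad
 G_2=t^j\omega^\nu\;p_{\lfloor j/2\rfloor,\lfloor(j+q_0)/2\rfloor,\nu}\Bigl(\frac{\omega}{t^2}\Bigr).
\]
By \eqref{exponents}, both are polynomials. Moreover $\omega^\nu$ divides $G_1$, and $\phi^{\kappa(M)}$ divides $G_2$. So $G=(G_1/\omega^\nu)G_2$ is a form of degree $\deg M$ divisible by $\phi^{\kappa(M)}$, and hence $G\in\cC^{n(M)}$.

Again by \eqref{exponents}, the terms of $G_2$ coming from negative exponents are divisible by $t^{q_0}$. Those of $G_1$ are divisible by $a^{q_0}$ or $w^{q_0}$. So only nonnegative exponents contribute to $f_M=\overline G$. Each monomial of $f_M-M$ is therefore $M$ times a nonempty product of factors $du/aw$, $aw/t^2$ and $du/t^2$. By Lemma \ref{local}(b), each of these factors has valuation greater than $qq_0$.

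(b) Let $\overline R$ be the quotient of $R$ by the $q_0$th powers of its variables. Order the reduced monomials by valuation, that is, lexicographically by $(h,k,j,l,i)$. The part of $\overline{\cC^n}$ of degree $D$ equals the part of $\phi^{\max(D-n,0)}\overline R$ of degree $D$. So it suffices to prove:
\begin{equation}\label{lowest}
 \text{the lowest monomials of elements of $\phi^e\overline R$ are the $M$ with $\kappa(M)\ge e$.}
\end{equation}
The proof of (a) shows that all these monomials occur.

As a $K[\phi]$-module, $\overline R$ splits according to the value of $l-h$. The summand with $l=h$ is
\[
 R'=K[a,t,w,du]/(a^{q_0},t^{q_0},w^{q_0},(du)^{q_0})=K[a,t,w,\phi]/(a^{q_0},t^{q_0},w^{q_0},\phi^{q_0}).
\]
Hence $\sum_{e\ge1}\dim\phi^eR'=q_0^4(q_0-1)/2$. By \eqref{sym}, this is also the sum of $\kappa(M)$ over the monomials of $R'$. So no further lowest monomials occur in $R'$. Every other summand is isomorphic to a quotient of $R'$ by a power of $du$, through multiplication by a power of $u$ or $d$. The order compares the exponent of $du$ first, so \eqref{lowest} passes to these quotients.

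(c) The part of $R'/(du)$ with $i=k$ is $K[t,\phi]/(t^{q_0},\phi^{q_0})$, and it has the basis $t^j(aw)^\nu$. Comparing \eqref{lowest} with the graded dimensions of the ideals $(\phi^e)$ in this ring shows that
\[
 (j,\nu)\longmapsto(e,j')=\bigl(\kappa(j,\nu),\ j+2\nu-2\kappa(j,\nu)\bigr)
\]
is a permutation of $[0,q_0)^2$. Take $\nu=\min(i,k)$. For $n<q_0$, Lemma \ref{numbers} shows that $n(M)\le n$ if and only if
\[
 l+h+|i-k|+e+j'\le n .
\]
Since $e+j'\ge\nu$, every solution $(l,h,i-k,e,j')$ of this inequality comes from a reduced monomial. So $c_n$ is the coefficient of $T^n$ in $(1+T)/(1-T)^6$.
\end{proof}

\section{Weierstrass points}

The case $n=1$ of the first corollary is due to Skabelund \cite{Sk}.

\begin{corollary}
For $1\le n<q_0$, the set of Weierstrass points of $n\cD=|nmP_\infty|$ is $X(\F_q)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(b), all non-rational points have the same orders, so none of them is a Weierstrass point. At a rational point $Q$ we have $mQ\sim mP_\infty$, so $nm$ is an order. It is not an order at a general point, because the Jacobian has only finitely many $nm$-torsion points.
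\end{proof}

We end with the canonical series, which is the case $n=3q_0-2$.

\begin{corollary}
Let $P\notin X(\F_q)$.
\begin{enumerate}
\item The positive non-gaps at $P$ up to $q_0q^2$ are exactly the numbers $q_0q^2-N$ with $N\ge0$ and $\Delta_0(N)<q_0$.
\item For $N\ge0$, the integer $N+1$ is a gap at $P$ if $\Delta_l(N)\le3q_0-3$, and a non-gap if $\Delta_l(N)\ge3q_0+2$. In each residue class modulo $q^2$, Theorem \ref{alln} decides for all but at most three integers whether they are gaps.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\Delta_0(N)<q_0$, then $N<q_0q^2$ and $N\in S_{q_0-1}$, so $N-q_0q^2\in S_0$ by Lemma \ref{S}. Conversely, let $0\le N<q_0q^2$ and $N-q_0q^2\in S_0$. Then $N^\vee\notin S_{3q_0-2}$ by Lemma \ref{S}. Lemmas \ref{exist} and \ref{numbers}(b) give $\Delta_{\max(l,h)}(N)<q_0$, and Lemma \ref{numbers}(c) gives $\Delta_0(N)<q_0$.

(b) Apply Theorem \ref{alln} with $n=3q_0-2$. Adding $q^2$ to $N$ increases $\Delta_l(N)$ by one. So in each class only the integers with $n\le\Delta_l(N)\le n+3$ can be undecided. If the one with $\Delta_l(N)=n$ is undecided, then it has $h<l$. The next one then has $h\le l$, and it is not an order.
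\end{proof}

Since $g>\frac32q_0q^2$, the gaps not located by this corollary make up a proportion less than $2/q_0$ of all the gaps at $P$.

\end{document}
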